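# Exact Minimax Quantiles, the Price of Unknown Confidence and Suboptimality of Posterior Means Under Sparsity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider estimating a normal mean vector of length $n$ with at most $s=o(n)$ non-zero entries, when an estimator is judged by the error radius that it guarantees with probability $1-\delta$. The smallest such radius, the minimax quantile, has been known up to a multiplicative constant. We determine it exactly. Uniformly over all $\delta\le 1/2$, it exceeds the one-dimensional normal quantile $z_\delta$ by $(1+o(1))\sqrt s\,H\big((s+z_\delta\sqrt s)/n\big)$, where $H$ is an explicit function built from Huber's least favourable density. We also find the exact price of not knowing $\delta$.

In the second half of the article we ask which estimators are optimal when $\log(1/\delta)$ is of order $s\log(n/s)$. We obtain the exact signal strength above which such optimality is compatible with negligible error on strong signals, and the exact error forced by optimality at all these levels. Finally, we show that no posterior mean under an i.i.d. prior is optimal at any such level. Those that attain the exact minimax mean square error, such as the horseshoe estimator, lose an unbounded factor.

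**Keywords:** minimax quantile, nearly black vector, large deviations, Huber density, thresholding, posterior mean.

## 1. Introduction

Many modern experiments measure a very large number of effects, of which only a few are present. The standard model for this situation is a normal mean vector of length $n$ with at most $s$ non-zero entries. Donoho et al. (1992) showed that its minimax mean square error is $(2+o(1))s\log(n/s)$ when $s=o(n)$; see also Johnstone (2019, Chapter 8). The constant 2 has become the benchmark for sparse estimators. It is attained by false discovery rate thresholding over a wide range of sparsities (Abramovich et al., 2006) and by SLOPE (Su and Candès, 2016). On the Bayesian side, van der Pas et al. (2014) obtained the minimax rate for the horseshoe estimator, and Ghosh and Chakrabarti (2015) obtained the exact constant for posterior means under horseshoe-type priors.

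A mean square error says little about rare but large errors. It is therefore common to ask for a radius that holds with probability $1-\delta$, where $\delta$ may be very small. Bellec et al. (2018) proved bounds of this kind for the Lasso and SLOPE, with tuning that does not depend on $\delta$. Ma et al. (2024) developed lower bounds for minimax quantiles, and identified the order $s\log(n/s)+\log(1/\delta)$ for the squared error in sparse problems. Esposito (2026) gives further bounds through information measures. Sharp constants at high confidence have received much attention in other problems, notably the estimation of a real mean (Lee and Valiant, 2022).

To our knowledge, three questions have remained open for sparse normal means. What is the exact minimax quantile? Can one estimator attain it at every confidence level? Do the estimators that attain the exact minimax risk also attain the exact minimax quantile?

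In the first half of this article we answer the first two questions. The normal quantile $z_\delta$ is unavoidable even in dimension one, so we determine the *excess* of the minimax quantile over $z_\delta$, up to a factor $1+o(1)$ and without any lower bound on $\delta$. The excess equals the root minimax risk over a wide range of levels, and then decreases to zero. An estimator that is rate-optimal at an ordinary confidence level cannot follow this decrease.

In the second half we answer the third question in the negative. High confidence limits how quickly an estimator may stop shrinking beyond its threshold, and we find this limit exactly, among all estimators. A posterior mean under an i.i.d. prior always has to choose between too high a threshold and too quick a release.

Section 2 sets up the problem. Section 3 gives the minimax quantile and the price of not knowing $\delta$. Section 4 treats strong signals and posterior means, and Section 5 is a discussion. All proofs are in the Appendix.

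### Notations

We write $\phi$ and $\Phi$ for the standard normal density and distribution function, $\bar\Phi=1-\Phi$, and $\phi_n$ for the $N_n(0,I_n)$ density. The letter $Z$ denotes a standard normal variable or vector, and $\|\cdot\|$ is the Euclidean norm. The decreasing rearrangement of $|b_1|,\dots,|b_n|$ is $|b|_{(1)}\ge\dots\ge|b|_{(n)}$. We write $A\sim B$ if $A/B\to1$. Throughout,
$$m=n/s,\qquad \ell=\log m,\qquad t_0=\sqrt{2\ell},\qquad R=\sqrt{2s\ell}.$$
Limits are taken along sequences with $s\ge1$ and $m\to\infty$. The sparsity $s$ may stay bounded unless we say otherwise.

For $0<\delta\le1/2$ put $\Delta=\log(1/\delta)$ and $z=z_\delta=\Phi^{-1}(1-\delta)$. The bounds $\phi(z)/(1+z)\le\bar\Phi(z)\le e^{-z^2/2}$ give
$$z^2\le2\Delta\le z^2+2\log(1+z)+2\le(z+2)^2.\tag{1.1}$$

## 2. Estimation of a Sparse Normal Mean Vector at High Confidence

We observe $X=\theta+Z$ in $\mathbb R^n$. The mean belongs to the set $\Theta_s$ of vectors with at most $s$ non-zero entries. For an estimator $\hat\theta=\hat\theta(X)$ define
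$$Q_\delta(\hat\theta)=\inf\Big\{r\ge0:\ \sup_{\theta\in\Theta_s}P_\theta\big(\|\hat\theta-\theta\|>r\big)\le\delta\Big\},\qquad Q^*_\delta=\inf_{\hat\theta}Q_\delta(\hat\theta).$$
The estimator in the last infimum may depend on both $s$ and $\delta$.

Let $\eta_t(x)=\operatorname{sign}(x)(|x|-t)_+$ be soft thresholding at $t>0$, and put
$$\psi(t)=\log Ee^{\eta_t(Z)^2/2}=\log\Big\{2\Phi(t)-1+\frac{2\phi(t)}t\Big\},\qquad H(w)=\min_{t>0}\Big\{t+\frac{\psi(t)}w\Big\}.\tag{2.1}$$
The function $\psi$ normalizes the density
$$g_t(x)=\phi(x)\exp\{\eta_t(x)^2/2-\psi(t)\}.$$
This is the least favourable density of Huber (1964), with a normal centre and exponential tails. Under $g_t$, the variable $|\eta_t(X)|$ is exponential with rate $t$ with probability
$$p(t)=\frac{2\phi(t)}{te^{\psi(t)}}=\Big\{1+\frac{t(2\Phi(t)-1)}{2\phi(t)}\Big\}^{-1},$$
and is zero otherwise.

Differentiation gives $\psi'(t)=-p(t)/t$, and $p(t)/t$ decreases continuously from $\infty$ to $0$. The minimum in (2.1) is therefore attained at the unique solution of $p(t)/t=w$. Since $\psi(t)\le2\phi(t)/t^3$, and $\psi(t)\sim\log(1/t)$ as $t\to0$, we obtain
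$$H(w)\sim\sqrt{2\log(1/w)}\quad(w\to0),\qquad H(w)\sim\frac{\log w}w\quad(w\to\infty).\tag{2.2}$$
The definition also gives
$$H(w)/c\le H(cw)\le H(w)\qquad(c\ge1).\tag{2.3}$$

## 3. The Exact Minimax Quantile and the Price of Unknown Confidence

Our first theorem covers all confidence levels at once.

**Theorem 3.1.** *As $n/s\to\infty$,*
$$Q^*_\delta=z_\delta+(1+o(1))\,\sqrt s\;H\Big(\frac{s+z_\delta\sqrt s}{n}\Big),$$
*where the $o(1)$ term is uniform over $0<\delta\le1/2$.*

*Proof.* See Appendix.

By (2.2), the two extreme regimes are explicit:
$$Q^*_\delta-z_\delta\sim\begin{cases}\sqrt{2s\log\dfrac{n}{s+z_\delta\sqrt s}}&\text{if }z_\delta\sqrt s/n\to0,\\[3mm]\dfrac n{z_\delta}\log\dfrac{z_\delta\sqrt s}n&\text{if }z_\delta\sqrt s/n\to\infty.\end{cases}$$
The excess is asymptotic to $R$ when $z_\delta=O(R)$, and it never exceeds $(1+o(1))R$. Hence, uniformly in $\delta\le 1/2$,
$$Q^*_\delta\sim\sqrt{2s\log(n/s)}+\sqrt{2\log(1/\delta)}.\tag{3.1}$$
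Thus the costs of sparsity and confidence add on the scale of the radius. The squared radius contains a cross term, which bounds up to constants cannot detect.

At very high confidence, Theorem 3.1 is attained by soft thresholding with a threshold that *decreases* as $\delta$ decreases. The next theorem shows that this dependence on $\delta$ cannot be removed. Let $\hat\theta^{\rm SL}$ be the SLOPE estimator (Bogdan et al., 2015) that minimizes
$$\tfrac12\|X-b\|^2+\sum_{j=1}^n\omega_j|b|_{(j)},\qquad\omega_j=\sqrt{2\log(en/j)}.$$
It depends on neither $s$ nor $\delta$.

**Theorem 3.2.** *Every sequence of estimators with $Q_{1/4}(\hat\theta)=O(R)$ satisfies*
$$\liminf\ \inf_{0<\delta\le1/2}\frac{Q_\delta(\hat\theta)-z_\delta}{R}\ge1.$$
*Moreover, $Q_\delta(\hat\theta^{\rm SL})=z_\delta+(1+o(1))R$ uniformly over $0<\delta\le1/2$.*

*Proof.* See Appendix.

By Markov's inequality, the hypothesis holds for every estimator that attains the minimax rate in mean square. Comparing the two theorems, such an estimator can attain the optimal excess at level $\delta$ if and only if $\log(1+z_\delta/\sqrt s)=o(\ell)$. If $z_\delta=\sqrt s\,m^\gamma$ with $0<\gamma<1$, the best possible factor by which it misses the optimal excess is $(1-\gamma)^{-1/2}$. If $z_\delta\ge n/\sqrt s$, the factor is unbounded. Not knowing $s$ carries no further cost.

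## 4. Strong Signals and Posterior Means

We now turn to the levels at which the two terms of (3.1) are comparable. For $\beta>0$ put
$$\delta(\beta)=\exp\{-\beta s\log(n/s)\},\qquad\text{so that}\qquad Q^*_{\delta(\beta)}\sim(1+\sqrt\beta)R.$$

**Definition 4.1.** A sequence of estimators is *$\beta$-minimax* if $Q_{\delta(\beta)}(\hat\theta)\sim(1+\sqrt\beta)R$.

### 4.1 The Exact Cost on Strong Signals

Hard thresholding and heavy-tailed priors are valued because they leave strong signals nearly unshrunk. To measure this, let $\Theta_s(a)$ consist of those $\theta\in\Theta_s$ whose non-zero entries have magnitude at least $at_0$, and put
$$\mathcal R_a(\hat\theta)=\sup_{\theta\in\Theta_s(a)}\big(E_\theta\|\hat\theta-\theta\|^2\big)^{1/2}.$$
Hard thresholding at $t_0$ has $\mathcal R_a=o(R)$ for every $a>1$. The next theorem shows how much of this property is compatible with optimality at high confidence. The extremal estimators apply the rule
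$$\xi_c(x)=\operatorname{sign}(x)\min\Big\{|x|,\sqrt{c\,(x^2-t_0^2)_+}\Big\},\qquad c\ge1,$$
to each coordinate.

**Theorem 4.1.** *Fix $a>1$.*

*(i) Suppose that $s\to\infty$, and fix $\beta>0$. A $\beta$-minimax sequence with $\mathcal R_a=o(R)$ exists if and only if*
$$a^2\ge1+\sqrt\beta.$$
*In that case $\xi_c$ with $c=1+\beta^{-1/2}$ is such a sequence.*

*(ii) Every sequence that is $\beta$-minimax for all $\beta>0$ satisfies*
$$\liminf\mathcal R_a(\hat\theta)/R\ge a-\sqrt{a^2-1}.$$
*The rule $\xi_1$ attains this bound. For $m\ge2$ and every $\delta$, it satisfies $Q_\delta(\xi_1)\le R+\sqrt{2\Delta}+4\sqrt s$.*

*Proof.* See Appendix.

Thus optimality at all levels forces an error of order $R$ at every fixed multiple of the detection threshold. It does not force the persistent bias of soft thresholding, because $a-\sqrt{a^2-1}\to0$ as $a\to\infty$.

### 4.2 Suboptimality of Posterior Means Under Independent Priors

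Let $\Pi_n$ be any probability distribution on $\mathbb R$. It may depend on $n$, $s$ and $\delta$. Let $T_n(x)$ be the posterior mean of $\vartheta\sim\Pi_n$ given $\vartheta+Z=x$. We also write $T_n$ for the estimator $(T_n(X_i))_{i\le n}$.

**Theorem 4.2.** *Fix $\beta>0$.*

*(i) There is a constant $c_\beta>0$ such that, for every sequence of priors,*
$$\liminf\ Q_{\delta(\beta)}(T_n)/Q^*_{\delta(\beta)}\ge1+c_\beta.$$

*(ii) If $\sup_{\theta\in\Theta_s}E_\theta\|T_n-\theta\|^2\le(1+o(1))R^2$, then $Q_{\delta(\beta)}(T_n)/Q^*_{\delta(\beta)}\to\infty$.*

*Proof.* See Appendix.

Part (i) covers all spike and slab priors and all global-local priors with non-random hyperparameters. When $s\to\infty$ and the global parameter is $s/n$, the horseshoe, Strawderman–Berger and standard double Pareto priors satisfy the hypothesis of part (ii), by Ghosh and Chakrabarti (2015, Theorem 3.1 and the discussion following it).

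**Remark 4.1.** The mechanism is as follows. To keep the noise coordinates small, a prior must place very little mass on moderate values. Its posterior mean then rises from $1$ to a fixed fraction of $t_0$ over an interval of unit length. If this rise occurs near $t_0$, many noise coordinates can cross it at a small cost in probability. If it occurs later, larger signals can be hidden below it.

## 5. Discussion

We have determined the minimax quantile of the nearly black class at every confidence level. At moderate levels, the hardest data consist of signals pushed just below the detection threshold. At extreme levels, the noise in the empty coordinates is also distorted, and it follows Huber's density. The results of Section 4 show that exact minimaxity in mean square can coexist with an unbounded loss at high confidence.

We have not treated the regime in which $s/n$ has a positive limit. The rules $\xi_c$ use $s$, and we have not shown that the bounds of Theorem 4.1 can be attained adaptively. Finally, Theorem 4.2 does not cover priors that make the coordinates dependent, such as those with a hyperprior on a global parameter. Whether one of these can be $\beta$-minimax remains open.

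## Appendix

We begin with two devices for lower bounds. They follow the change of measure idea behind the sphere-packing bound of Shannon et al. (1967).

**Lemma A.1.**

*(i) If $P_{\theta'}(\mathcal A)>1/2$ and $\|\theta-\theta'\|\le z_\delta$, then $P_\theta(\mathcal A)>\delta$.*

*(ii) Let $G$ be a probability density on $\mathbb R^n$, and let $\mathcal A$ have $G$-probability at least $\alpha>0$. Let $x\mapsto\theta(x)$ be a measurable map from $\mathcal A$ into a finite set $\mathcal T\subset\Theta_s$. Suppose that, for all $x\in\mathcal A$,*
$$\|\hat\theta(x)-\theta(x)\|\ge r\qquad\text{and}\qquad\alpha\,\phi_n(x-\theta(x))>\delta|\mathcal T|\,G(x).$$
*Then $Q_\delta(\hat\theta)\ge r$.*

*Proof.* The Neyman–Pearson lemma gives $P_\theta(\mathcal A)\ge\Phi\big(\Phi^{-1}(P_{\theta'}(\mathcal A))-\|\theta-\theta'\|\big)$, which proves (i). For (ii),
$$\sum_{\theta\in\mathcal T}P_\theta(\|\hat\theta-\theta\|\ge r)\ge\int_{\mathcal A}\phi_n(x-\theta(x))\,dx>\delta|\mathcal T|,$$
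so one of the terms exceeds $\delta$. ∎

The next lemma uses the independent blocks prior; see Johnstone (2019, Chapter 8). Choose $s$ disjoint blocks of $M=\lfloor m\rfloor$ coordinates. Let $J_1,\dots,J_s$ be independent, with $J_k$ uniform on block $k$. Put $u=s^{-1/2}\sum_ke_{J_k}$.

**Lemma A.2.** *Fix $\varepsilon\in(0,1)$ and let $X=(1-\varepsilon)Ru+Z$. Uniformly over estimators,*
$$P\big(|\langle\hat\theta,u\rangle|\le\ell^{-2}\|\hat\theta\|\big)\to1.$$

*Proof.* Put $v=\hat\theta/\|\hat\theta\|$, with $v=0$ if $\hat\theta=0$. Let $\Gamma=E(uu^\top\mid X)$. Let $J'$ and $u'$ come from a conditionally independent draw from the posterior. Since $0\le\langle u,u'\rangle\le1$,
$$\big(E\langle v,u\rangle^2\big)^2\le E\operatorname{tr}\Gamma^2=E\langle u,u'\rangle^2\le P(J_1'=J_1).$$
The last probability is at most the success probability of the best guess of $J_1$, which is the location of the largest observation in the first block. Comparing the observations with $(1-\varepsilon/2)t_0$ bounds this by
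$$\bar\Phi(\varepsilon t_0/2)+\Phi\big((1-\varepsilon/2)t_0\big)^{M-1}\le2m^{-\varepsilon^2/4}$$
for large $m$. Markov's inequality completes the proof. ∎

The following bound combines Gaussian concentration with a subgradient argument of the kind used by Oymak and Hassibi (2016). The asymptotic risk of SLOPE is due to Su and Candès (2016).

**Lemma A.3.** *For $1\le s\le n$ and every $\delta$, we have $Q_\delta(\hat\theta^{\rm SL})\le R+6\sqrt s+\sqrt{2\Delta}$.*

*Proof.* Let $\theta$ have support $S$ of size $k\le s$. We define a vector $g$. On $S$, give the $j$th largest entry of $|\theta|$ the weight $\omega_j$, with the sign of that entry. Off $S$, take $Z$ and clip its $j$th largest absolute entry at $\omega_{k+j}$.

Then $|g|$ is dominated coordinatewise by a permutation of $\omega$, and $\langle g,\theta\rangle$ equals the penalty at $\theta$. So $g$ is a subgradient at $\theta$, and $\hat\theta^{\rm SL}(\theta+g)=\theta$. Proximal maps are 1-Lipschitz. Hence
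$$\|\hat\theta^{\rm SL}-\theta\|\le\|Z-g\|\le\|Z_S\|+\Big(\sum_{j\le s}\omega_j^2\Big)^{1/2}+\Big(\sum_{j\le n-k}(\omega_j-\omega_{j+k})^2\Big)^{1/2}+\Big(\sum_j(|Z|_{(j)}-\omega_j)_+^2\Big)^{1/2}.$$

The first sum is at most $2s(\ell+2)$. Since every $\omega_j\ge\sqrt2$, the second is at most
$$\frac12\sum_j\log^2(1+k/j)\le\frac k2\int_0^\infty\log^2(1+1/x)\,dx=\frac{\pi^2k}6.$$
For $y>0$, a union bound gives
$$P(|Z|_{(j)}>\omega_j+y)\le(en/j)^je^{-j(\omega_j+y)^2/2}\le e^{-j\omega_jy}.$$
The third sum therefore has mean at most $\sum_j2/(j\omega_j)^2\le\pi^2/6$.

It follows that $E\|\hat\theta^{\rm SL}-\theta\|\le R+6\sqrt s$. The error is a 1-Lipschitz function of $Z$, so it exceeds its mean by more than $\sqrt{2\Delta}$ with probability at most $\delta$. ∎

We now collect the estimates needed at very high confidence.

**Lemma A.4.** *Suppose that $z>\sqrt s\,\ell^2$, and put $w_0=z\sqrt s/n$. Fix $\varepsilon\in[0,1/10)$ and let $t$ solve $p(t)/t=(1-\varepsilon)w_0$. Put*
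$$B=zt/\sqrt s,\qquad N=sB+n\psi(t).$$
*Then $B\to\infty$, $N=o(z^2)$, $t\sqrt s=o(z)$, and*
$$s\ell+s\log\frac z{\sqrt s}+s\log\frac z{t\sqrt s}=o(N).\tag{A.1}$$
*Moreover, $N/z\ge\sqrt s\,H(w_0)$, with equality if $\varepsilon=0$.*

*Proof.* We have $N/z=\sqrt s\,\{t+\psi(t)/w_0\}$, which gives the last assertion. Since $(1-\varepsilon)w_0\ge1/m$ for large $m$,
$$t\sqrt s\le N/z\le\sqrt s\,H((1-\varepsilon)w_0)\le\sqrt s\,H(1/m)\sim R=o(z).$$

If $t\ge1$, then $B\ge\ell^2$. If $t<1$, then $B=mp(t)/(1-\varepsilon)\ge mp(1)$. Thus $B/\ell\to\infty$, and $s\ell+s\log B=o(N)$.

For $t<1$ we have $e^{\psi(t)}\ge2\phi(1)/t$. Hence $s\log_+(1/t)\le s(\psi(t)+1)=o(N)$. Now (A.1) follows from $z/\sqrt s=B/t$ and $z/(t\sqrt s)=B/t^2$. ∎

**Proof of Theorem 3.1.** It suffices to consider an arbitrary sequence of levels $\delta$. By passing to subsequences, we may assume that one of the following two cases holds throughout. Write $w=(s+z\sqrt s)/n$.

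*Case I: $z\le\sqrt s\,\ell^2$.* Here $1/m\le w\le(1+\ell^2)/m$, so $\sqrt s\,H(w)\sim R$ by (2.2). Lemma A.3 and (1.1) give the upper bound.

For the lower bound, fix $\varepsilon\in(0,1)$ and an estimator. By Lemma A.2, for large $m$ there is a fixed $u$ such that the event $|\langle\hat\theta,u\rangle|\le\ell^{-2}\|\hat\theta\|$ has probability greater than $1/2$ under the mean $(1-\varepsilon)Ru$. Put $h=(1-\varepsilon)R+z$. By Lemma A.1(i), the event has probability greater than $\delta$ under the mean $hu\in\Theta_s$. On this event, the distance from $hu$ to the span of $\hat\theta$ is at least
$$h\sqrt{1-\ell^{-4}}=z+(1-\varepsilon)R-o(R).$$
Letting $\varepsilon\downarrow0$ completes this case.

*Case II: $z>\sqrt s\,\ell^2$.* Now $w/w_0\to1$, so $H(w)\sim H(w_0)$ by (2.3). We write $\psi$ for $\psi(t)$.

*Upper bound.* Take $t$ from Lemma A.4 with $\varepsilon=0$, and use $\eta_t$ in each coordinate. Let $S$ be a set of size $s$ that contains the support of $\theta$. Since $|\eta_t(x)-x|\le t$,
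$$\|\eta_t(X)-\theta\|\le t\sqrt s+V,\qquad V^2=\|Z_S\|^2+\sum_{i\notin S}\eta_t(Z_i)^2.$$
For $0<\kappa<1$ we have $Ee^{(1-\kappa)V^2/2}\le\kappa^{-s/2}e^{n\psi}$. Take $\kappa=s/z^2$. With probability at least $1-\delta$,
$$V^2\le\frac{2\Delta+2n\psi+s\log(1/\kappa)}{1-\kappa}=z^2+2n\psi+o(N),$$
where we used (1.1), (A.1) and $N=o(z^2)$. Therefore
$$Q_\delta(\eta_t)\le z+t\sqrt s+\frac{n\psi+o(N)}z=z+(1+o(1))\sqrt s\,H(w_0).$$

*Lower bound.* Fix $\varepsilon\in(0,1/10)$ and take $t$ from Lemma A.4. We apply Lemma A.1(ii) with $G(x)=\prod_ig_t(x_i)$.

Put $y_i=|\eta_t(x_i)|$. Under $G$,
$$E\sum_iy_i=\frac{np(t)}t=(1-\varepsilon)z\sqrt s,\qquad\operatorname{Var}\sum_iy_i\le E\sum_iy_i^2=\frac{2np(t)}{t^2}\le\frac{2z^2}B.$$
Hence the set
$$\mathcal A=\Big\{x:\ \sum_iy_i^2\le\frac{z^2}{\sqrt B},\quad\Big|\sum_iy_i-(1-\varepsilon)z\sqrt s\Big|\le\frac{\varepsilon z\sqrt s}2\Big\}$$
has $G$-probability tending to one.

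Fix an estimator and $x\in\mathcal A$. All the estimates below are uniform in both. Let $d=x-\hat\theta(x)$, and let $S$ index the $s$ largest values of $|d_i|$, with ties broken by index. Put $b=\min_{i\in S}|d_i|$, and choose signs $\sigma_i$ with $\sigma_id_i=|d_i|$. Define $K,A>0$ by
$$K^2=z^2+2n\psi-\varepsilon N,\qquad sA^2=K^2-\sum_{i\notin S}y_i^2.$$
By Lemma A.4, $A\sim z/\sqrt s$ and $t=o(A)$. Define $\theta=\theta(x)$ to be zero off $S$. For $i\in S$, let $\theta_i$ be the multiple of $\varepsilon t$ that satisfies
$$A-\varepsilon t<\sigma_i(\theta_i-x_i)\le A.$$

We first count the possible values of $\theta(x)$. The Cauchy–Schwarz inequality gives $\sum_{i\in S}y_i=o(z\sqrt s)$. So, for large $m$,
$$\|\theta\|_1\le st+\sum_{i\in S}y_i+sA\le2z\sqrt s.$$
Let $\mathcal T$ be the set of points of $\Theta_s\cap(\varepsilon t\mathbb Z)^n$ that obey this bound. There are at most $\{2e(1+k/s)\}^s$ points of $\mathbb Z^s$ with $l_1$ norm at most $k$. By (A.1),
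$$\log|\mathcal T|\le s(\ell+1)+s\log\Big\{2e\Big(1+\frac{2z}{\varepsilon t\sqrt s}\Big)\Big\}=o(N).$$

Next we bound the likelihood ratio. Since $x_i^2\ge y_i^2$ and $z^2\le2\Delta$,
$$\log\frac{\phi_n(x-\theta)}{G(x)}=n\psi-\frac12\sum_{i\notin S}y_i^2+\frac12\sum_{i\in S}\big\{x_i^2-y_i^2-(x_i-\theta_i)^2\big\}\ge n\psi-\frac{K^2}2\ge-\Delta+\frac{\varepsilon N}2.$$
Thus the likelihood condition of Lemma A.1(ii) holds with $\alpha=1/2$ for large $m$.

Finally we bound the error. For $i\in S$ we have $\sigma_i(\theta_i-\hat\theta_i)\ge A-\varepsilon t+b$, so
$$(\theta_i-\hat\theta_i)^2\ge A^2+2A(b-\varepsilon t).$$
For $i\notin S$ we have $|d_i|\le b$. Convexity in $b$ then gives
$$\hat\theta_i^2\ge(|x_i|-b)_+^2\ge y_i^2-2(b-t)y_i.$$
Put $Y=\sum_{i\notin S}y_i$. For large $m$,
$$(1-2\varepsilon)z\sqrt s\le Y\le(1-\varepsilon/2)z\sqrt s\le sA\le2z\sqrt s.$$
Summing the coordinate bounds and using $tz\sqrt s=sB$, we obtain
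$$\|\hat\theta-\theta\|^2\ge K^2+2b(sA-Y)+2tY-2\varepsilon tsA\ge K^2+2(1-4\varepsilon)sB\ge z^2+2(1-5\varepsilon)N.$$
Since $N=o(z^2)$, Lemma A.1(ii) yields
$$Q^*_\delta\ge z+(1-6\varepsilon)N/z\ge z+(1-6\varepsilon)\sqrt s\,H(w_0)$$
for large $m$. Letting $\varepsilon\downarrow0$ completes the proof. ∎

**Proof of Theorem 3.2.** Suppose that $Q_{1/4}(\hat\theta)\le CR$. In the model of Lemma A.2, $\|\hat\theta\|\le(C+1)R$ with probability at least $3/4$. For large $m$, there is therefore a fixed $u$ such that the event
$$\langle\hat\theta,u\rangle\le(C+1)R\,\ell^{-2}$$
has probability greater than $1/2$ under the mean $(1-\varepsilon)Ru$.

For any $\delta\le1/2$ put $h=(1-\varepsilon)R+z_\delta$. By Lemma A.1(i), the same event has probability greater than $\delta$ under the mean $hu$. On it,
$$\|\hat\theta-hu\|\ge h-\langle\hat\theta,u\rangle\ge z_\delta+\{1-\varepsilon-(C+1)\ell^{-2}\}R.$$
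This proves the first assertion. The second follows from the first, Lemma A.3 and (1.1). ∎

The next lemma produces data that look like a strong sparse signal, although the true mean is supported on a different set.

**Lemma A.5.** *Fix $a>1$, $\gamma\in(0,1]$ and $\beta>\gamma(a^2-1)$. Assume that $\gamma=1$ or $s\to\infty$. If $\limsup\mathcal R_a(\hat\theta)/R\le\rho<a\sqrt\gamma$, then*
$$\liminf\frac{Q_{\delta(\beta)}(\hat\theta)^2}{R^2}\ge(a\sqrt\gamma-\rho)^2+\Big(1+\sqrt{\beta-\gamma(a^2-1)}\Big)^2.$$

*Proof.* Use the first $j=\lfloor\gamma s\rfloor$ blocks of Lemma A.2, and put $\theta'=at_0\sum_{k\le j}e_{J_k}$. Then $\theta'\in\Theta_s(a)$ and $\|\theta'\|\sim a\sqrt\gamma R$. Let $G$ be the marginal density of $X=\theta'+Z$. Let $W_k\ge0$ be minus the logarithm of the posterior probability of the realized value of $J_k$. Then
$$\log\frac{G(X)}{\phi_n(X)}=\sum_{k\le j}\Big(at_0X_{J_k}-\frac{a^2t_0^2}2-\log M+W_k\Big).$$
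Because $a>1$, the largest observation in block $k$ occurs at $J_k$ with probability tending to one. Fano's inequality gives $EW_k=o(\ell)$. The displayed sum is therefore $\gamma(a^2-1)s\ell+o_P(s\ell)$.

Fix a small $\varepsilon>0$ and put $\nu=(1-\varepsilon)t_0$. Let $\mathcal A$ be the set of $x$ such that

1. $\log\{G(x)/\phi_n(x)\}\le\{\gamma(a^2-1)+\varepsilon\}s\ell$;
2. at least $s\lceil\varepsilon^{-2}\rceil$ coordinates of $x$ exceed $\nu$;
3. $\|\hat\theta(x)\|\ge(a\sqrt\gamma-\rho-\varepsilon)R$.

Under $G$, the first property has probability tending to one. So does the second, because the count dominates a binomial variable whose mean $n\bar\Phi(\nu)$ is of larger order than $s$. The third has probability bounded away from zero, by Markov's inequality applied to $\|\hat\theta-\theta'\|^2$. Hence $\mathcal A$ has probability at least some fixed $\alpha>0$ for large $m$.

For $x\in\mathcal A$, form $\lceil\varepsilon^{-2}\rceil$ disjoint sets of size $s$ from the coordinates that exceed $\nu$. One of them, $S$, satisfies $\|\hat\theta_S\|\le\varepsilon\|\hat\theta\|$. Put
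$$\theta(x)=(\nu+ht_0)\mathbf 1_S,\qquad h=\sqrt{\beta-\gamma(a^2-1)-4\varepsilon}.$$
Then
$$\|\hat\theta-\theta(x)\|^2\ge(1-\varepsilon)\big(\|\hat\theta\|^2+\|\theta(x)\|^2\big)\ge(1-\varepsilon)\big\{(a\sqrt\gamma-\rho-\varepsilon)^2+(1-\varepsilon+h)^2\big\}R^2.$$

Since $x_i>\nu$ on $S$, we have $\log\{\phi_n(x-\theta(x))/\phi_n(x)\}\ge\{(1-\varepsilon)^2-h^2\}s\ell$. Together with property 1, this gives
$$\log\frac{\phi_n(x-\theta(x))}{G(x)}\ge(1-\beta+\varepsilon)s\ell.$$
The range $\mathcal T$ of $\theta(\cdot)$ has at most $\binom ns$ points, so $\log\{\delta(\beta)|\mathcal T|\}\le(1-\beta)s\ell+s$. Thus Lemma A.1(ii) applies for large $m$. Let $\varepsilon\downarrow0$. ∎

**Proof of Theorem 4.1.**

*Lower bounds.* For (i), suppose that a $\beta$-minimax sequence has $\mathcal R_a=o(R)$. Lemma A.5 with $\rho=0$ gives, for all small $\gamma>0$,
$$\gamma a^2+\Big(1+\sqrt{\beta-\gamma(a^2-1)}\Big)^2\le(1+\sqrt\beta)^2.$$
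The two sides agree at $\gamma=0$, where the derivative of the left side is $1-(a^2-1)/\sqrt\beta$. This derivative must be non-positive, so $a^2\ge1+\sqrt\beta$.

For (ii), pass to a subsequence along which $\mathcal R_a/R$ tends to its lower limit $\rho$. We may assume that $\rho<a$. Lemma A.5 with $\gamma=1$ gives
$$(a-\rho)^2\le(1+\sqrt\beta)^2-\Big(1+\sqrt{\beta-a^2+1}\Big)^2$$
for every $\beta>a^2-1$. The right side tends to $a^2-1$ as $\beta\to\infty$.

*Quantiles of $\xi_c$.* We have $|x-\xi_c(x)|\le t_0$ for all $x$. Let $0<\kappa<1$ and $\lambda=(1-\kappa)/(2c)$. For $m\ge2$,
$$Ee^{\lambda\xi_c(Z)^2}\le1+2\phi(t_0)\int_{t_0}^\infty e^{-\kappa(x^2-t_0^2)/2}\,dx\le1+\frac{2\phi(t_0)}{\kappa t_0}\le1+\frac1{\kappa m}.\tag{A.2}$$

For $c=1$, define $V$ as in the proof of Theorem 3.1, with $\xi_1$ in place of $\eta_t$. The error is at most $R+V$, and
$$Ee^{(1-\kappa)V^2/2}\le\kappa^{-s/2}e^{s/\kappa}\le e^{3s/(2\kappa)}.$$
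With probability at least $1-\delta$, therefore,
$$V^2\le\frac{2\Delta+3s/\kappa}{1-\kappa}=\frac{2\Delta+3s}{1-\kappa}+\frac{3s}\kappa.$$
The best $\kappa$ gives $V\le\sqrt{2\Delta+3s}+\sqrt{3s}\le\sqrt{2\Delta}+4\sqrt s$. In particular, $\xi_1$ is $\beta$-minimax for all $\beta$.

For $c=1+\beta^{-1/2}$, use (A.2) at the zero means. At the non-zero means, use
$$Ee^{\lambda(|Z|+t_0)^2}\le2(1-2\lambda)^{-1/2}\exp\Big\{\frac{\lambda t_0^2}{1-2\lambda}\Big\}.$$
For fixed $\kappa$, Chernoff's bound gives
$$Q_{\delta(\beta)}(\xi_c)^2\le\Big(\frac1{1-2\lambda}+\frac\beta{2\lambda}\Big)R^2+O(s).$$
As $\kappa\downarrow0$, we have $2\lambda\to\sqrt\beta/(1+\sqrt\beta)$, and the bracket tends to $(1+\sqrt\beta)^2$. Hence $\xi_c$ is $\beta$-minimax.

*Risk of $\xi_c$ on $\Theta_s(a)$.* The zero means contribute at most $nE[Z^2;|Z|>t_0]=O(st_0)=o(R^2)$. For the others, write
$$|x-\xi_c(x)|=t_0\,b_c(|x|/t_0),\qquad b_c(y)=\Big(y-\sqrt{c(y^2-1)_+}\Big)_+.$$
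The function $b_c$ is continuous, bounded by one, and non-increasing on $[1,\infty)$. Since $|X_i|/t_0\ge a-|Z_i|/t_0$, it follows that $\mathcal R_a(\xi_c)\le(b_c(a)+o(1))R$.

Finally, $b_1(a)=a-\sqrt{a^2-1}$. For $c=1+\beta^{-1/2}$, we have $b_c(a)=0$ whenever $a^2\ge c/(c-1)=1+\sqrt\beta$. ∎

The last lemma makes precise the rapid rise described in Remark 4.1.

**Lemma A.6.** *Fix $\beta>0$ and $c\in(1,1.05)$, and suppose that $Q_{\delta(\beta)}(T_n)\le CR$. For all large $m$,*
$$T_n(ct_0)\ge1\quad\Longrightarrow\quad T_n(ct_0+1)\ge t_0/10.$$

*Proof.* The derivative of $T_n$ is the posterior variance, so $T_n$ is non-decreasing. Under $\theta=0$, with probability tending to one, at least $n/7$ observations exceed $1$, at least $n/7$ lie below $-1$, and $\|T_n(X)\|\le CR$. Consequently
$$-\zeta\le T_n(-1)\le T_n(1)\le\zeta,\qquad\zeta=C\sqrt{14\ell/m}.$$
By the mean value theorem, there is $x_0\in[-1,1]$ at which the posterior variance is at most $\zeta$. The posterior $F$ at $x_0$ thus satisfies $\int\vartheta^2\,dF\le2\zeta$ for large $m$. Moreover,
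$$T_n(x_0+y)=\frac{\int\vartheta e^{\vartheta y}\,dF}{\int e^{\vartheta y}\,dF}.$$

Put $k=t_0/5$. For $0\le y\le1.1t_0$ we have $e^{ky}\le m^{0.44}$. Hence, for $\vartheta\le k$,
$$|e^{\vartheta y}-1|\le|\vartheta|y\,m^{0.44},\qquad|e^{\vartheta y}-1-\vartheta y|\le\vartheta^2y^2m^{0.44}.$$
Since $\zeta=m^{-1/2+o(1)}$, it follows that, uniformly for these $y$,
$$\int_{\vartheta\le k}\vartheta e^{\vartheta y}\,dF=o(1),\qquad\int_{\vartheta\le k}e^{\vartheta y}\,dF=1+o(1).$$

Let $U(y)=\int_{\vartheta>k}\vartheta e^{\vartheta y}\,dF$, and take $y=ct_0-x_0$. Then $y+1\le1.1t_0$ for large $m$. If $T_n(ct_0)\ge1$, then $U(y)\ge1/2$, and so $U(y+1)\ge e^k/2$. The part of the denominator with $\vartheta>k$ is at most $U/k$. Therefore
$$T_n(ct_0+1)\ge\frac{U(y+1)-1}{2+U(y+1)/k}\ge\frac k2$$
for large $m$. ∎

**Proof of Theorem 4.2.** Write $\delta=\delta(\beta)$. It suffices to consider subsequences along which $Q_\delta(T_n)\le CR$ for some constant $C$. Fix $c\in(1,1.05)$ so close to one that
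$$k_c=\Big\lfloor\frac\beta{2(c^2-1)}\Big\rfloor\ge1.$$
For each $n$, one of two alternatives holds.

*First alternative: $T_n(ct_0)<1$.* Fix a set $S$ of size $s$ and put $\nu=ct_0-\sqrt{t_0}$. Under the mean $\nu\mathbf 1_S$, with probability tending to one, all but a fraction $o(1)$ of the observations in $S$ are at most $ct_0$. Their estimates are less than one. Hence
$$E_{\nu\mathbf 1_S}\|T_n-\nu\mathbf 1_S\|^2\ge(c^2-o(1))R^2.\tag{A.3}$$
By Lemma A.1(i), the same event has probability greater than $\delta$ under the mean $(\nu+z/\sqrt s)\mathbf 1_S$. Since $z\sim\sqrt\beta R$,
$$Q_\delta(T_n)\ge(c+\sqrt\beta-o(1))R.\tag{A.4}$$

*Second alternative: $T_n(ct_0)\ge1$.* By Lemma A.6, $T_n(x)\ge t_0/10$ for all $x\ge ct_0+1$. Form $k_cs$ disjoint blocks of size $\lfloor m/k_c\rfloor$. Under $\theta=0$, each block contains such an observation with probability $m^{1-c^2+o(1)}$. All of them do so with probability
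$$\exp\{-(1+o(1))k_c(c^2-1)s\ell\}>\delta.$$
Therefore
$$Q_\delta(T_n)\ge\sqrt{k_c}\,R/10.\tag{A.5}$$

For (i), choose $c$, depending only on $\beta$, so that $\sqrt{k_c}/10\ge2+\sqrt\beta$. Then (A.4) and (A.5) give the claim with $c_\beta=(c-1)/(1+\sqrt\beta)$.

For (ii), (A.3) excludes the first alternative for every fixed $c$ and all large $m$. Thus (A.5) holds eventually for every such $c$. Since $k_c\to\infty$ as $c\downarrow1$, the ratio $Q_\delta(T_n)/R$ has no bounded subsequence. ∎
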